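# A short proof of the negative mass theorem for surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\Delta$-mass of a closed surface compares the regularized trace of its inverse Laplacian with that of the round sphere of equal area. Okikiolu proved that in positive genus every conformal class contains a smooth metric of least $\Delta$-mass, and that this least value is negative. We give a direct proof which needs neither Arakelov theory nor blow-up analysis. Negativity follows from the Gauss–Bonnet theorem by placing a spherical cap in a coordinate disc. Existence of the minimizer follows from an identity for cutting a conformal factor into pieces. The proof also covers non-orientable surfaces.

## Section 1. Introduction.

Let $M$ be a closed connected surface with a smooth metric $g$, area element $dA$, total area $A$ and Gaussian curvature $K$. Near any point there is an isothermal coordinate $z$, in which the metric and the non-negative Laplacian $\Delta$ satisfy
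$$
g=e^u|dz|^2,\qquad \Delta=-4e^{-u}\partial_z\partial_{\bar z},\qquad \Delta u=2K. \tag{1.1}
$$
The Green's function is the symmetric kernel, smooth off the diagonal, determined by
$$
\Delta_pG(p,q)=\delta_q-\frac1A,\qquad \int_M G(p,q)\,dA(p)=0.
$$
We write $\Delta^{-1}$ for the operator with this kernel. With $d$ the geodesic distance, the Robin constant and the regularized trace are
$$
m(p)=\lim_{q\to p}\Big(G(p,q)+\frac1{2\pi}\log d(p,q)\Big),\qquad \operatorname{trace}\Delta_g^{-1}=\int_M m\,dA .
$$
If $\Delta_{S^2,A}$ belongs to the round sphere of area $A$, the *$\Delta$-mass* of $g$ is
$$
\mathcal M(g)=\frac{\operatorname{trace}\Delta_g^{-1}-\operatorname{trace}\Delta_{S^2,A}^{-1}}{A}.
$$
It does not change when $g$ is multiplied by a positive constant.

**Theorem 1.** (Negative mass theorem.) *Suppose that $\chi(M)<2$, as is the case when $M$ has positive genus. Then for every metric $g$ on $M$ there is $\phi\in C^\infty(M)$ such that*
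$$
\mathcal M(e^\phi g)=\inf_{\psi\in C^\infty(M)}\mathcal M(e^\psi g)<0 .
$$

Okikiolu proved this for the torus in [Ok2] and for all Riemann surfaces of positive genus in [Ok3]. The proof in [Ok3] rests on three results:

- the formula for the Arakelov Green's function in terms of the prime form;
- the theorem of Ding, Jost, Li and Wang [DJLW] on the critical mean field equation, proved by blow-up analysis and a glued test function;
- the existence theorem of [Ok1], proved by replacing $\Delta^{-1}$ with $\Delta^{-1-\varepsilon}$ and letting $\varepsilon\to0$.

We use none of these. Beyond textbook facts we need only the following inequality in the plane, where $d^2z$ denotes Lebesgue measure. Morpurgo [M] recognized its spherical form as the statement that $\mathcal M\ge0$ on $S^2$, so the hypothesis of Theorem 1 cannot be dropped.

**Theorem (Carlen–Loss [CL], Beckner [B]).** *If $f\in L^2(\mathbb C)$ is non-negative, compactly supported and has integral $1$, then*
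$$
E(f):=\int f\log f\,d^2z+2\iint \log|z-w|\,f(z)f(w)\,d^2z\,d^2w\ \ge\ \Lambda:=-1-\log\pi . \tag{1.2}
$$

This logarithmic Hardy–Littlewood–Sobolev (HLS) inequality is needed only to show that the infimum is attained, and we recall a short derivation at the end of Section 2. Our argument also recovers the inequalities of [Ok3, Corollary 2], which we state for unit area.

**Corollary 2.** (Logarithmic HLS and Onofri inequalities.) *Suppose that $\chi(M)<2$, that $A=1$, and that $g$ has the least mass in its conformal class. If $\rho\geq0$ has integral $1$ and $\rho\log\rho$ is integrable, and if $\psi\in C^\infty(M)$, then*
$$
4\pi\int_M\rho\,\Delta^{-1}\rho\,dA\le\int_M\rho\log\rho\,dA,\qquad
\log\int_Me^\psi dA\le\frac1{16\pi}\int_M\psi\Delta\psi\,dA+\int_M\psi\,dA .
$$

*Remark.* Several ideas below come from earlier work. From [Ok1] we take the plan of going below the value for the sphere and then excluding concentration by comparison with the plane. That mass in two separated regions gives compactness goes back to Aubin [A] and Chen–Li [ChL]. The function $W$ in (2.5) is the one in the hypothesis of [DJLW], for the weight $e^{-4\pi m}$ chosen in [Ok3], and a gain of order $\varepsilon\log(1/\varepsilon)$ also drives [DJLW]. The duality (2.9)–(2.10) is standard; see [CL], [Ok1, Theorem 3] or [H, Section 2.2].

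The simplification has three sources. First, $W$ need only be positive at one point, and Gauss–Bonnet provides such a point for any metric. Second, the exact formula (2.4) makes gluing unnecessary. Third, the single identity (2.8) supplies the lower bound, the exclusion of concentration and the energy bound.

## Section 2. The Proof.

We express the mass as a functional $F$ of the conformal factor, exhibit one factor with $F<\Lambda$, and then minimize $F$ directly. By scale invariance we may assume that $A=1$ and consider only conformal metrics of unit area.

For real $\rho,\sigma\in L^2(M)$, set
$$
\langle\rho,\sigma\rangle=4\pi\int_M\rho\,\Delta^{-1}\sigma\,dA,\qquad \|\rho\|^2=\langle\rho,\rho\rangle .
$$
This symmetric form is positive semidefinite, and $\|\rho\|=0$ exactly when $\rho$ is constant. A *density* is a non-negative function in $L^2(M)$ with integral $1$. For a density $\rho$, define
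$$
F(\rho)=\int_M\rho\log\rho\,dA+4\pi\int_M m\rho\,dA-\|\rho\|^2,
$$
and let $I$ be the infimum of $F$ over all densities. The first proposition is known ([M], [S]), and we include its proof.

**Proposition 2.1: Morpurgo's formula.** *If $\rho$ is a smooth positive density, then $4\pi\mathcal M(\rho g)=F(\rho)-\Lambda$.*

**Proof.** Put $v=\Delta^{-1}\rho$ and $b=\int_M\rho v\,dA$. As a function of $p$, the kernel $G(p,q)-v(p)-v(q)+b$ has Laplacian $\delta_q-\rho$ and integrates to zero against $\rho\,dA$. It is therefore the Green's function of $\rho g$. Passing to $\rho g$ multiplies infinitesimal lengths by $\sqrt\rho$, so
$$
m_{\rho g}=m+\frac{\log\rho}{4\pi}-2v+b .
$$
Integrating against $4\pi\rho\,dA$ gives $4\pi\operatorname{trace}\Delta^{-1}_{\rho g}=F(\rho)$.

The round sphere of unit area has metric $\pi^{-1}(1+|z|^2)^{-2}|dz|^2$, and the disc of coordinate radius $|z|$ has area $t=|z|^2/(1+|z|^2)$. The function $-(1+\log t)/(4\pi)$ has Laplacian $\delta_0-1$ and mean zero, so it is the Green's function with pole at $0$. Since $t\sim\pi\,d(0,z)^2$ as $z\to0$, the Robin constant equals $\Lambda/(4\pi)$ at $0$, and by symmetry everywhere. ∎

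By a *coordinate disc* we mean a closed disc $D=\{|z|\le1\}$ inside the domain of an isothermal coordinate. In such a coordinate, write
$$
G(z,w)=-\frac1{2\pi}\log|z-w|+H(z,w).
$$
Then $H$ is symmetric and
$$
\Delta_zH=\Delta_wH=-1, \tag{2.1}
$$
so $H$ is smooth in $(z,w)$ by elliptic regularity. Because $d(z,w)\sim e^{u(z)/2}|z-w|$ as $w\to z$, we have
$$
4\pi m(z)=4\pi H(z,z)+u(z). \tag{2.2}
$$
In particular $m$ is smooth.

**Proposition 2.2: The functional in a coordinate disc.** *Let $\rho$ be a density vanishing outside a coordinate disc, and put $f=\rho e^u$. Then*
$$
F(\rho)=E(f)+4\pi\iint\big(H(z,z)-H(z,w)\big)f(z)f(w)\,d^2z\,d^2w. \tag{2.3}
$$
*If $f$ is radial, then*
$$
F(\rho)=E(f)+\int Vf\,d^2z,\qquad\text{where}\quad V(z)=4\pi\big(H(z,z)-2H(z,0)+H(0,0)\big). \tag{2.4}
$$

**Proof.** We have $\rho\,dA=f\,d^2z$. By (2.2), $\log\rho+4\pi m=\log f+4\pi H(z,z)$ wherever $\rho>0$. Inserting this and the decomposition of $G$ into the definition of $F$ gives (2.3).

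By (2.1), the function $w\mapsto H(z,w)-H(0,w)$ is harmonic. For radial $f$, the mean value property yields
$$
\int \big(H(z,w)-H(0,w)\big)f(w)\,d^2w=H(z,0)-H(0,0).
$$
Integrating against $f(z)$ and using the symmetry of $H$, we obtain
$$
\iint H(z,w)f(z)f(w)\,d^2z\,d^2w=2\int H(z,0)f(z)\,d^2z-H(0,0).
$$
This turns (2.3) into (2.4). ∎

The next proposition is the only place where the topology of $M$ is used.

**Proposition 2.3: A spherical cap of negative mass.** *If $\chi(M)<2$, then $I<\Lambda$.*

**Proof.** Consider the smooth function
$$
W=4\pi\Delta m+8\pi-2K \tag{2.5}
$$
on $M$. By Gauss–Bonnet, $\int_MW\,dA=4\pi(2-\chi(M))>0$. Hence $W$ is positive at some point. Centering and dilating an isothermal coordinate there, we get a coordinate disc $D$ on which $W>0$.

By (1.1), (2.1) and (2.2), the function $V$ of (2.4) satisfies
$$
\Delta V=\Delta\big(4\pi m-u-8\pi H(\cdot,0)\big)=W>0\quad\text{on }D.
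$$
So for some $c>0$, the function $V+c|z|^2$ is superharmonic on $D$. It vanishes at $0$, and therefore its means over circles centered at $0$ are at most $0$. For radial $f$, formula (2.4) now gives
$$
F(\rho)\le E(f)-c\int|z|^2f\,d^2z. \tag{2.6}
$$

To evaluate the right side, use the variable $t=\int_{|w|\le|z|}f\,d^2w$, which is uniformly distributed on $[0,1]$ under $f\,d^2z$. The mean of $\log|z-w|$ over the argument of $w$ is $\log\max(|z|,|w|)$, and the regions $|w|<|z|$ and $|z|<|w|$ contribute equally to the double integral in (1.2). Hence
$$
E(f)=\int_0^1\big(\log f+2t\log|z|^2\big)\,dt. \tag{2.7}
$$

For $\varepsilon>0$, let $f$ be the normalized area density of a spherical cap:
$$
f(z)=\frac{\varepsilon(1+\varepsilon)}{\pi(\varepsilon+|z|^2)^2}\quad\text{on }D,\qquad f=0\quad\text{elsewhere}.
$$
Then $t=(1+\varepsilon)|z|^2/(\varepsilon+|z|^2)$ on $D$. In particular $f$ has integral $1$, so $\rho=fe^{-u}$, extended by zero, is a density. In terms of $t$,
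$$
|z|^2=\frac{\varepsilon t}{1+\varepsilon-t},\qquad f=\frac{(1+\varepsilon-t)^2}{\pi\varepsilon(1+\varepsilon)} .
$$
Substitute these into (2.7). The terms in $\log\varepsilon$ cancel, leaving
$$
E(f)=-\log\big(\pi(1+\varepsilon)\big)+\int_0^1\big(2t\log t+2(1-t)\log(1+\varepsilon-t)\big)\,dt\ \le\ \Lambda+2\varepsilon .
$$
Here we used $\log(1+\varepsilon-t)\le\log(1-t)+\varepsilon/(1-t)$ and $\int_0^12t\log t\,dt=-\frac12$. Moreover,
$$
\int|z|^2f\,d^2z=\int_0^1\frac{\varepsilon t\,dt}{1+\varepsilon-t}=\varepsilon(1+\varepsilon)\log\Big(1+\frac1\varepsilon\Big)-\varepsilon\ \ge\ \varepsilon\log\frac1\varepsilon-\varepsilon .
$$
By (2.6),
$$
I\le\Lambda+(2+c)\varepsilon-c\,\varepsilon\log\frac1\varepsilon,
$$
which is less than $\Lambda$ for small $\varepsilon$. ∎

It remains to show that $I$ is attained at a smooth positive density.

**Proposition 2.4: An energy bound.** *The infimum $I$ is finite. If $I<\Lambda$, there are densities $\rho_n$ such that $F(\rho_n)\to I$ and $\|\rho_n\|$ is bounded.*

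**Proof.** Let $\rho$ be a density and let $U_1,\dots,U_N$ be a measurable partition of $M$. Put $a_i=\int_{U_i}\rho\,dA$ and $\rho^{(i)}=\rho\,1_{U_i}/a_i$, omitting indices with $a_i=0$. Then $\rho=\sum a_i\rho^{(i)}$ is a convex combination of densities carried by disjoint sets, so
$$
\int_M\rho\log\rho\,dA=\sum_i a_i\Big(\int_M\rho^{(i)}\log\rho^{(i)}\,dA+\log a_i\Big),\qquad
\|\rho\|^2=\sum_i a_i\big(\|\rho^{(i)}\|^2-\|\rho^{(i)}-\rho\|^2\big).
$$
Consequently
$$
F(\rho)=\sum_i a_iF(\rho^{(i)})+\sum_ia_i\log a_i+\sum_ia_i\|\rho^{(i)}-\rho\|^2. \tag{2.8}
$$
We apply this identity to three partitions.

*The infimum is finite.* Let $\delta>0$. By (1.2), (2.3) and the continuity of $H$, every point has an open neighborhood $U$ such that $F\ge\Lambda-\delta$ on all densities vanishing outside $U$. Partition $M$ into finitely many sets $U_1,\dots,U_N$, each contained in such a neighborhood. Since $a\log a\ge-1$, identity (2.8) gives $I\ge\Lambda-\delta-N$.

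*A minimizing sequence does not concentrate.* Suppose that $I<\Lambda$, and fix $\delta>0$ with $I<\Lambda-\delta$. Choose densities with $F(\rho_n)\to I$. After passing to a subsequence, $\rho_n\,dA$ converges weakly to a probability measure $\nu$. Suppose that $\nu$ is a point mass, and let $U$ be a neighborhood of that point as above. For the partition $U,\ M\setminus U$, the weights of $\rho_n$ satisfy $a_1\to1$ and $a_2\to0$. By (2.8),
$$
F(\rho_n)\ \ge\ a_1(\Lambda-\delta)+a_2I+a_1\log a_1+a_2\log a_2\ \longrightarrow\ \Lambda-\delta>I,
$$
a contradiction.

*The energy is bounded.* The support of $\nu$ therefore contains two distinct points. Let $U_1,U_2$ be open neighborhoods of them with disjoint closures, and let $U_3$ be the rest of $M$. For $i=1,2$, the weights of $\rho_n$ satisfy $\liminf a_i\ge\nu(U_i)>0$. By (2.8),
$$
\sum_i a_i\|\rho_n^{(i)}-\rho_n\|^2\le F(\rho_n)-I+3 .
$$
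Thus, for large $n$, both $\|\rho_n^{(1)}-\rho_n\|$ and $\|\rho_n^{(2)}-\rho_n\|$ are bounded, and hence so is $\|\rho_n^{(1)}-\rho_n^{(2)}\|$. Also $\langle\rho_n^{(1)},\rho_n^{(2)}\rangle\le4\pi\sup_{U_1\times U_2}G<\infty$. It follows that
$$
\|\rho_n^{(1)}\|^2+\|\rho_n^{(2)}\|^2=\|\rho_n^{(1)}-\rho_n^{(2)}\|^2+2\langle\rho_n^{(1)},\rho_n^{(2)}\rangle
$$
is bounded. By the triangle inequality, so is $\|\rho_n\|$. ∎

**Proof of Theorem 1.** We first replace $\rho_n$ by a minimizing sequence which is bounded in $L^2$. For any $\eta\in L^2(M)$, the function $\Delta^{-1}\eta$ has two derivatives in $L^2$ and so is Hölder continuous. Define
$$
Z(\eta)=\int_Me^{8\pi\Delta^{-1}\eta-4\pi m}\,dA,\qquad T\eta=\frac{e^{8\pi\Delta^{-1}\eta-4\pi m}}{Z(\eta)},\qquad J(\eta)=\|\eta\|^2-\log Z(\eta).
$$
Then $T\eta$ is a positive density. Expanding $\log T\eta$ shows that every density $\sigma$ satisfies
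$$
F(\sigma)+\|\sigma-\eta\|^2=J(\eta)+\int_M\sigma\log\frac{\sigma}{T\eta}\,dA .
$$
The last integral vanishes when $\sigma=T\eta$, and it is always non-negative by Jensen's inequality. Taking first $\sigma=T\eta$ and then $\sigma=\eta=\rho$, we get
$$
J(\eta)=F(T\eta)+\|T\eta-\eta\|^2\ \ge\ I\qquad\text{for every }\eta\in L^2(M), \tag{2.9}
$$
$$
J(\rho)\le F(\rho)\qquad\text{for every density }\rho. \tag{2.10}
$$

By Propositions 2.3 and 2.4, there is a minimizing sequence $\rho_n$ with $\|\rho_n\|$ bounded. By (2.9) and (2.10), $F(T\rho_n)\le F(\rho_n)$, so $T\rho_n$ is also minimizing. With $C=\max e^{-4\pi m}$, the same two formulas give
$$
\int_M(T\rho_n)^2\,dA\ \le\ C\,\frac{Z(2\rho_n)}{Z(\rho_n)^2}
\ =\ C\,e^{2\|\rho_n\|^2+2J(\rho_n)-J(2\rho_n)}
\ \le\ C\,e^{2\|\rho_n\|^2+2F(\rho_n)-I}.
$$
The right side is bounded, so a subsequence of $T\rho_n$ converges weakly in $L^2$ to a density $\rho$.

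The first term of $F$ is convex, and it is lower semicontinuous in the $L^2$ norm by Fatou's lemma. Hence it is weakly lower semicontinuous. The other two terms converge along the subsequence, because one is linear and $\Delta^{-1}$ is compact on $L^2$. Therefore $F(\rho)=I$.

Now (2.9) and (2.10) force $\|T\rho-\rho\|=0$. Thus $T\rho-\rho$ is constant, and the constant is zero because both functions have integral $1$. That is,
$$
\rho=Z(\rho)^{-1}e^{8\pi\Delta^{-1}\rho-4\pi m}. \tag{2.11}
$$
In particular $\rho$ is positive and Hölder continuous. Since $\Delta^{-1}$ maps $C^{k,\alpha}$ into $C^{k+2,\alpha}$ for $0<\alpha<1$, repeated use of (2.11) shows that $\rho$ is smooth. Put $\phi=\log\rho$. By Proposition 2.1, the metric $e^\phi g$ minimizes $\mathcal M$ in the conformal class, and
$$
\mathcal M(e^\phi g)=\frac{I-\Lambda}{4\pi}<0 .\qquad ∎
$$

**Proof of Corollary 2.** Since $I$ is attained at a smooth positive density, the hypothesis means that $F(1)=I$. The derivation of (2.11) applies to any minimizer. Applied to $\rho=1$, it shows that $m$ is constant, so $I=4\pi m$.

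For $\rho\in L^2$, the first inequality is $F(\rho)\ge I$. For general $\rho$, apply this to $\min(\rho,k)$ divided by its integral, and let $k\to\infty$. The right side converges by dominated convergence. The left side converges by monotone convergence, as $G$ is bounded below. The second inequality is $J(\eta)\ge I$ with $\eta=\Delta\psi/(8\pi)$. ∎

*Remark.* For completeness, we recall how (1.2) follows from the Riesz rearrangement inequality; compare [CC] for the radial case. Symmetric decreasing rearrangement preserves $\int f\log f$. By Riesz's inequality for the kernel $\log_+(R/|z|)$ with $R$ large, it does not increase the double integral in (1.2). So we may take $f$ radial and non-increasing.

Then $y=\log|z|^2$ is an increasing, integrable, locally Lipschitz function of $t\in(0,1)$, and $f=1/(\pi e^yy')$ almost everywhere. Formula (2.7) and an integration by parts give
$$
E(f)+\log\pi=\int_0^1\big((2t-1)y-\log y'\big)\,dt=\int_0^1\big(t(1-t)y'-\log y'\big)\,dt .
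$$
The boundary terms vanish because $y$ is monotone and integrable. Applying $x\ge1+\log x$ with $x=t(1-t)y'$ bounds the last integral below by $1+\int_0^1\log\big(t(1-t)\big)\,dt=-1$. This is (1.2).
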